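\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\begin{document}

\title{Light Shining Through Many Walls:\\
Photon Regeneration Beyond the Aperture Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The length of a laser photon regeneration experiment, and with it the
sensitivity to axion-like particles, is limited by diffraction in the magnet
bore. We show that this limit is removed if generation and regeneration
resonators alternate along the magnet string. For a string of length $2L$, bore
area $A$ and wavelength $\lambda$, the largest overlap integral allowed by
paraxial optics is asymptotically $2\ln 2\,LA/\lambda$ with one wall and
$(LA/\lambda)\ln(\lambda L/A)$ with many. For a search over a fixed mass band,
many walls gain a full power of $L$ in the rate. An explicit chain of two-mirror
resonators, with its additional losses included, improves any conventional design
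by a factor that grows without bound. Scaled from the ALPS~II design, a chain of
384 HERA dipoles reaches $g\simeq 4.6\times10^{-12}$~GeV$^{-1}$. Its signal rate
is 22 times that of conventional experiments built from the same magnets and
laser power.
\end{abstract}

Light shining through a wall (LSW)~\cite{Sikivie,Anselm,vanBibber} tests the two
photon coupling $g$ of axion-like particles (ALPs) without astrophysical or
cosmological assumptions. In 2010, Ringwald~\cite{Ringwald} argued that recycled
accelerator dipoles, together with optical resonators on both sides of the
wall~\cite{HZ,Fukuda,STvB}, should reach $g\sim{\rm few}\times10^{-11}$~GeV$^{-1}$.
He singled out ${\rm few}\times10^{-12}$~GeV$^{-1}$ as the next target, to be met
perhaps by better lasers and magnets. The first step is now being taken by
ALPS~II, which has established $g<1.5\times10^{-9}$~GeV$^{-1}$~\cite{ALPSresult}
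and is designed for $2\times10^{-11}$~GeV$^{-1}$~\cite{ALPSdesign}.

The second step cannot be taken by lengthening the two resonators, because the
magnets clip the beam~\cite{Mueller}. A bore of area $A$ and a wavelength
$\lambda$ define the length
\begin{equation}
L_A=A/\lambda ,
\end{equation}
and Arias, Jaeckel, Redondo and Ringwald~\cite{Arias} found that the optimal
length per side is $L_0\simeq0.0755\,L_A$, for an intrinsic power buildup of
$10^5$. The more ambitious proposals therefore call for new magnets with wider
bores. JURA aims at about $10^{-12}$~GeV$^{-1}$ with dipoles developed for future
colliders~\cite{PBC}, and HyperLSW, which adopts the same optimum, needs
apertures of $1.3$ to $1.8$~m~\cite{Hyper}.

All these designs have a single wall. Here we ask what a given bore allows if the
walls and the optics may be arranged freely (cf. Fig.~\ref{Fig:chain}).
\begin{figure}[ht]
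\newcommand{\wall}{\,\rule[-1.6ex]{3pt}{4.6ex}\,}
\newcommand{\cell}[1]{\framebox[1.4cm]{#1}}
\centering
\framebox[0.7cm]{G}\wall\framebox[0.7cm]{R}\\[2ex]
\cell{G}\wall\cell{R}\wall\cell{G}\wall\cell{R}\wall
\cell{G}\wall\cell{R}\wall\cell{G}\wall\cell{R}
\caption{A conventional experiment (top) and an alternating chain (bottom). Each
box is an optical resonator in a magnetic field, for generation (G) or
regeneration (R). The light is refocused in every cell. The ALPs cross all
mirrors and walls in both directions, so that every G cell feeds every R cell.}
\label{Fig:chain}
\end{figure}
We will write the rate of regenerated photons as
\begin{equation}
\Gamma=\frac{P}{\omega}\,\frac{1}{\epsilon}\left(\frac{gB}{2}\right)^4|M(q)|^2 ,
\qquad q=\frac{m_\phi^2}{2\omega},
\label{rate}
\end{equation}
where $P$ is the circulating power, $\omega$ the photon energy, $B$ the magnetic
field, $m_\phi$ the ALP mass, and $\epsilon$ the summed round trip loss of the
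regeneration resonators. The geometry enters through an overlap integral $M$,
which is at most $L_0^2\simeq0.006\,L_A^2$ at the conventional optimum. For a
straight string of total length $2L\geq L_A$ we prove that, whatever the beam
shapes and magnet polarities,
\begin{itemize}
\item {\bf with one wall:}
\begin{equation}
|M|\leq 2\ln2\;L L_A ,\qquad
\int|M|^2\,dq\leq 8\pi(1-\ln2)\,L L_A^2 ;
\label{one}
\end{equation}
\item {\bf with any number of walls:}
\begin{equation}
|M|\leq L L_A\left(\ln\frac{2L}{L_A}+\frac32\right),\qquad
\int|M|^2\,dq\leq 16\pi\,L^2L_A .
\label{many}
\end{equation}
\end{itemize}
For a round bore, both bounds on $|M|$ are attained as $L/L_A\to\infty$,
including their leading constants. A chain of ordinary Gaussian resonators
attains both growth laws in Eq.~(\ref{many}) up to constant factors. We derive
these statements in turn, and then evaluate the sensitivity with the losses of
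the additional mirrors included.

Several ingredients are known. Overlap integrals between an emitter and a
receiver go back to Refs.~\cite{HZ,Hoogeveen,JR}, and near fields have been
proposed as a probe of heavy hidden photons~\cite{Thin}. Coherent sums over
cavities are familiar from haloscopes~\cite{Baker}, periodic refocusing from beam
waveguides~\cite{Goubau}, and flat-topped beams from gravitational wave
detectors~\cite{Mesa}. To our knowledge, the alternating chain and the limits
(\ref{one}) and (\ref{many}) are new.

\medskip

We begin with Eq.~(\ref{rate}). Light-tight walls divide the interval
$0\leq z\leq 2L$ into a generation region $G$ and a regeneration region $R$. The
magnetic field along the laser polarization is $B\,b(\mathbf x,z)$, where
$\mathbf x$ is the transverse position and $|b|\leq1$. We set $b=0$ outside the
evacuated bore, where there is no light. We work to leading order in $g$, for
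$m_\phi\ll\omega=k=2\pi/\lambda$, and in the paraxial approximation. The
interaction $g\phi\,\mathbf E\cdot\mathbf B$ then gives~\cite{RS}
\begin{equation}
(\nabla^2+\omega^2-m_\phi^2)\,\phi=-gBb\,E,\qquad
(\nabla^2+\omega^2)\,E=-\omega^2gBb\,\phi .
\label{eom}
\end{equation}
Each resonator has a real standing wave mode $\psi e^{ikz}+\psi^*e^{-ikz}$. We
normalize its slowly varying envelope to $\|\psi(z)\|=1$, with norms and scalar
products taken in the transverse plane, and put $u=b\psi$. The generation
resonators oscillate in phase, each carrying the power $P$ in either direction.
Free propagation over a distance $s$ is described by the unitary operator
\begin{equation}
U(s)=e^{is\nabla_\perp^2/2k},\qquad
U(s;\mathbf x,\mathbf y)=\frac{1}{i\lambda s}\,
e^{ik|\mathbf x-\mathbf y|^2/2s}.
\label{U}
\end{equation}

Write $\phi\propto\alpha_+e^{ikz}+\alpha_-e^{-ikz}$, normalized such that
$\|\alpha_\pm\|^2$ are particle fluxes, and drop the terms that oscillate as
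$e^{\pm2ikz}$. The first of Eqs.~(\ref{eom}) is solved by
\begin{equation}
\alpha_+(z)=\frac{igB}{2}\sqrt{\frac P\omega}
\int_{z'\in G,\;z'<z}dz'\,e^{-iq|z-z'|}\,U(|z-z'|)\,u(z') ,
\end{equation}
and by the same expression for $\alpha_-$, with $z'>z$ and $u\to u^*$. By the
second equation, one round trip adds to the mode amplitude of a regeneration
resonator
\begin{equation}
\Delta=\frac{igB}{2}\int dz\,
\big[\langle u,\alpha_+\rangle+\langle u^*,\alpha_-\rangle\big].
\end{equation}
The kernel (\ref{U}) is symmetric, so that
$\langle u^*(z),Uu^*(z')\rangle=\langle u(z'),Uu(z)\rangle$. The backward ALPs
thus contribute in the same form as the forward ones. Summing over all
regeneration resonators, we obtain $\sum\Delta=-(gB/2)^2\sqrt{P/\omega}\,M$, with
\begin{equation}
M(q)=\iint_{\cal P}dz\,dz'\,e^{-iq(z-z')}\,
\big\langle u(z),U(z-z')\,u(z')\big\rangle .
\label{M}
\end{equation}
Here ${\cal P}$ consists of the pairs $z>z'$ with one point in $G$ and the other
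in $R$, in either order.

On resonance, a resonator with round trip loss $\epsilon_1\ll1$ and output
transmission $T\ll1$ builds up the amplitude $2\Delta/(\epsilon_1+T)$. For the
optimal choice $T=\epsilon_1$, it emits the amplitude $\Delta/\sqrt{\epsilon_1}$.
A balanced combiner sends $\sum\Delta/\sqrt{n\epsilon_1}$ from $n$ such resonators
to a single detector. This is Eq.~(\ref{rate}), with $\epsilon=n\epsilon_1$. For
two mode matched resonators it reduces to the usual result
$|M|=|\int b\,e^{-iqz}dz|^2$, where the integral runs over one side.

\medskip

The upper bounds follow from the fact that ALPs diffract and cannot be refocused.
By unitarity, the scalar product in Eq.~(\ref{M}) is at most one in modulus. By
Eq.~(\ref{U}), it is also at most $\int|u(z)|\int|u(z')|/(\lambda s)$, with
$s=z-z'$, and the Cauchy--Schwarz inequality gives $\int|u|\,d^2x\leq\sqrt A$.
Hence
\begin{equation}
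|\langle u(z),U(s)\,u(z')\rangle|\leq K(s)\equiv\min(1,L_A/s).
\label{K}
\end{equation}
We may therefore write $M(q)=\int_0^{2L}H(s)e^{-iqs}ds$, with
$|H(s)|\leq\rho(s)K(s)$, where $\rho(s)$ is the length of the set of $z'$ for
which $(z'+s,z')\in{\cal P}$.

With one wall, placed anywhere, $\rho(s)\leq\min(s,2L-s)$. Thus $|H|\leq L_A$ for
$s\leq L$, and $|H|\leq L_A(2L/s-1)$ for $L\leq s\leq2L$. Integration yields
\begin{equation}
\int|H|\,ds\leq2\ln2\;LL_A,\qquad
\int|H|^2ds\leq4(1-\ln2)\,LL_A^2 .
\end{equation}
With Plancherel's identity, $\int|M|^2dq=2\pi\int|H|^2ds$, this proves
Eq.~(\ref{one}). Unequal powers and readout weights do not change the linear
growth of $|M|$. They amount to letting $\|\psi(z)\|$ vary, and then the bound
$L_A/s$ and Hilbert's inequality~\cite{HLP} give
$|M|\leq\pi L_A(\int_G\|\psi\|^2dz\int_R\|\psi\|^2dz)^{1/2}$. This is at most
$\pi LL_A$ if $\int\|\psi\|^2dz\leq2L$.

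With many walls, $\rho\leq2L$ and $\int_0^\infty K^2ds=2L_A$ give the second bound
in Eq.~(\ref{many}). For the first one, we use P\'olya's device of writing a
convex function as a mixture of triangles:
\begin{equation}
\tilde K(s)\equiv\int_{L_A}^\infty\frac{2L_A}{t^3}\,\max(t-|s|,0)\,dt=
\begin{cases}2-|s|/L_A, & |s|\leq L_A,\\ L_A/|s|, & |s|\geq L_A.\end{cases}
\end{equation}
Clearly $\tilde K\geq K$. Each triangle is the autocorrelation of a box function,
so $\tilde K$ is a positive semidefinite kernel. Put $\sigma=1$ on $G$ and
$\sigma=-1$ on $R$. Then
\begin{align}
|M|&\leq\frac14\int_0^{2L}\!\!\int_0^{2L}
[1-\sigma(z)\sigma(z')]\,\tilde K(z-z')\,dz\,dz'
\leq\frac14\int_0^{2L}\!\!\int_0^{2L}\tilde K(z-z')\,dz\,dz'\nonumber\\
&\leq L\int_0^{2L}\tilde K(s)\,ds
=LL_A\left(\ln\frac{2L}{L_A}+\frac32\right),
\end{align}
which completes the proof of Eq.~(\ref{many}).

\medskip

Next, we construct experiments that grow in this way. Divide the string into $2N$
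identical cells of pitch $\ell=L/N$, centered at $z_j$. Each contains one
resonator, with envelope
\begin{equation}
\psi(z)=e^{-ij\theta}\,U(z-z_j)f ,\qquad f\ \text{real},\quad\|f\|=1 .
\end{equation}
Mirrors shaped like the phase fronts of this beam reflect $\psi$ into $\psi^*$,
so it is a resonator mode. The phase $j\theta$ is set by shifting both mirrors of
cell $j$ by less than a wavelength. Let the magnetic field be uniform across the
bore, and let $F(q)=\int b(z)e^{-iq(z-z_j)}dz$ be the form factor of one cell.

If the part of $\psi(z)$ outside the bore has norm at most $\eta$, the clipped
power fraction is at most $\eta^2$. As in Refs.~\cite{Arias,Hyper}, we count this
fraction as a resonator loss. Cutting off the tails changes each scalar product
in Eq.~(\ref{M}) by at most $2\eta$. Apart from this correction, the group
property of $U$ gives
\begin{equation}
M(q)=|F(q)|^2\sum_{d=1}^{2N-1}n_d\,C(d\ell)\,e^{id(\theta-q\ell)},\qquad
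C(s)=\langle f,U(s)f\rangle ,
\label{chain}
\end{equation}
where $n_d$ counts the pairs of unlike cells at distance $d\ell$. For a central
wall, $n_d=\min(d,2N-d)$. For the alternating chain, $n_d=2N-d$ if $d$ is odd,
and $n_d=0$ otherwise. Note that the single choice $\theta=q\ell$ matches the
forward and the backward ALPs simultaneously.

Spherical mirrors give $f\propto e^{-\mathbf x^2/w_0^2}$, with Rayleigh length
$z_R=kw_0^2/2$. A Gaussian integral in momentum space yields
$C(s)=(1+is/2z_R)^{-1}$. Choosing $\ell=2z_R$, we find for the alternating chain
\begin{equation}
M(q)=|F(q)|^2\,S_N(\theta-q\ell),\qquad
S_N(\vartheta)=\sum_{d\ {\rm odd}}^{2N-1}\frac{2N-d}{1+id}\,e^{id\vartheta}.
\label{S}
\end{equation}
Since $(1+id)^{-1}=-i/d+O(d^{-2})$, we have
\begin{equation}
S_N(0)=-iN\ln N+O(N).
\label{Sasym}
\end{equation}
The cell, and hence its clipping, stays the same as $N$ grows. Thus
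$|M|\propto L\ln L$, which no arrangement with one wall can achieve.

If the mass is unknown, we share the running time equally among the $N$ settings
$\theta=\pi n/N$, $n=0,\dots,N-1$. The differences $d-d'$ are even and smaller
than $2N$ in modulus, so all cross terms average to zero. For every $q$,
\begin{equation}
\overline{|S_N|^2}=\sum_{d\ {\rm odd}}^{2N-1}\frac{(2N-d)^2}{1+d^2}
\geq\frac{(2N-1)^2}{2}.
\label{scan}
\end{equation}
The chain therefore covers the whole mass band of a single cell, with
$\overline{|M|^2}\propto L^2$. By Eq.~(\ref{many}), this exponent is optimal. With
one wall, on the other hand, each setting obeys Eq.~(\ref{one}), and so does any
time average of settings. Every band of width $Q$ in $q$ then contains a mass for
which $\overline{|M|^2}\leq8\pi(1-\ln2)LL_A^2/Q$. For a search with one output
channel, many walls thus gain a full power of $L$.

The logarithm in Eq.~(\ref{Sasym}) comes from the near field of a line source. At
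$q=\theta=0$, the generation cells emit ALPs in both directions with a total
probability of at most
$2N\sum_{n\in\mathbb Z}(1+4n^2)^{-1}\simeq3.43\,N$, in units of $(gBF/2)^2$. The
same bound holds for the conversion of an incoming ALP wave by the regeneration
cells. If the LSW probability were limited by the product of the two, we would
have $|S_N|\leq3.43\,N$. The chain exceeds this value at large $N$, because its
receivers sit inside the source.

\medskip

It remains to show that the leading constants in the bounds on $|M|$ cannot be
lowered. To this end we fill a round bore of radius $a$, for which $L_A=ka^2/2$,
with a flat-topped beam of the type introduced in Ref.~\cite{Mesa}. We take $b=1$
throughout the bore, and $q=\theta=0$. For $\Lambda\equiv L/L_A\to\infty$, choose
\begin{equation}
N=\lceil\Lambda\ln^2\Lambda\rceil,\qquad
\ell=\frac LN\simeq\frac{L_A}{\ln^2\Lambda},\qquad
w_0^2=\frac\ell k,\qquad
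h=\frac{a}{(\ln\Lambda)^{1/4}} .
\end{equation}
Let $f\propto\mathbf 1_D*\gamma$, where $D$ is the disc of radius $a-h$ and
$\gamma=e^{-\mathbf x^2/w_0^2}/\pi w_0^2$. Both $w_0/a$ and $h/a$ tend to zero.
Consequently $\|\mathbf 1_D*\gamma\|/\|\mathbf 1_D\|\to1$, and
$A_f\equiv(\int f\,d^2x)^2\to A$.

First, the clipping is negligible. With $\tau=2(z-z_j)/\ell\in[-1,1]$,
\begin{equation}
|U(z-z_j)\gamma|=\frac{1}{\pi w_0^2\sqrt{1+\tau^2}}\,
\exp\left[-\frac{\mathbf x^2}{w_0^2(1+\tau^2)}\right].
\end{equation}
Only the part of this function at $|\mathbf x|>h$ contributes to the convolution
outside the bore, and its integral is at most $\sqrt2\,e^{-h^2/2w_0^2}$. Young's
convolution inequality gives $\eta=O(\exp[-(\ln\Lambda)^{3/2}])$. Both the summed
clipping, $O(N\eta^2)$, and the resulting error in $M/L_A^2$,
$O(\eta\Lambda^2)$, vanish faster than any power of $1/\Lambda$.

Second, the overlaps saturate Eq.~(\ref{K}). If $\mathbf x$ and $\mathbf y$ are
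distributed independently with density $f/\int f$, the mean of
$|\mathbf x-\mathbf y|^2$ is $(a-h)^2+2w_0^2$, which is below $a^2$ for large
$\Lambda$. Using $|e^{it}-1|\leq|t|$ in Eq.~(\ref{U}), we find
\begin{equation}
\left|C(s)-\frac{A_f}{i\lambda s}\right|\leq
\frac{A_f}{\lambda s}\,\frac{L_A}{s}.
\label{far}
\end{equation}
In Eq.~(\ref{chain}), where now $F=\ell$, we apply Eq.~(\ref{far}) for $d\ell>L_A$
and $|C|\leq1$ otherwise. The terms with $d\ell\leq L_A$ and the errors from
Eq.~(\ref{far}) add up to $O(L_A^2\ln\Lambda)$ for a central wall, where
$n_d\leq d$. For the alternating chain, where $n_d\leq2N$, they add up to
$O(LL_A)$. Both are small compared with the respective main term,
\begin{equation}
\frac{\ell A_f}{i\lambda}\sum_{d>L_A/\ell}\frac{n_d}{d}
=-i\,[1+o(1)]\;LL_A\times
\begin{cases}2\ln2 & \text{(central wall)},\\
\ln\Lambda & \text{(alternating chain)}.\end{cases}
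\end{equation}
This proves the claim. It holds equally at any fixed $q$, with $\theta=q\ell$,
because $F(q)/\ell\to1$. The statement concerns the geometrical factor $M$. Since
short cells require many mirrors, this construction need not maximize the rate
(\ref{rate}) when the mirrors are lossy.

\medskip

For the sensitivity, we therefore return to the Gaussian chain and count every
mirror. Start from any conventional design, with resonator length $L_0$, round
trip loss $\epsilon_0$ and reach $g_0$. As a cell we take the {\em whole}
experiment, with its wall and its two flat central mirrors removed. If the spots
on the curved end mirrors keep their size, each end contributes at most the loss
of one original resonator, clipping included. We accordingly put
$\epsilon_1=2\epsilon_0$. The magnetic length of a cell is twice the original one
per side. Hence $M$ grows by $4S_N$ and $\epsilon$ by $2N$. At the same circulating
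power, and with the same detector, background and running time, the reach for
light ALPs becomes
\begin{equation}
g=\frac{g_0}{{\cal R}_N},\qquad
{\cal R}_N=\left(\frac{8\,|S_N|^2}{N}\right)^{1/4}
\simeq\left(8N\ln^2N\right)^{1/4}\quad(N\to\infty).
\label{gain}
\end{equation}

The fair comparison is with $2N$ copies of the original experiment, which use the
same magnets and the same total laser power. Even if their outputs are combined
coherently, they raise the rate only by $2N$. The chain is better by the factor
$4|S_N|^2/N^2\simeq4\ln^2N$, and it needs half as many resonators. Values of the
finite sums are collected in Table~\ref{Tab:gain}. For instance,
$S_8(0)=9.55-16.29\,i$, so that the rate exceeds that of the original experiment
by a factor of $357$, and that of its sixteen copies by a factor of $22$. The same
sixteen cells on the two sides of a single wall would give at most
$\sum n_d|C(d\ell)|=10.1$, instead of $|S_8(0)|=18.9$.

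\begin{table}[ht]
\centering
\begin{tabular}{rccccccc}
\hline
$N$ & $|S_N(0)|$ & $\big(\overline{|S_N|^2}\big)^{1/2}$
& ${\cal R}_N$, tuned & ${\cal R}_N$, scan & copies & dipoles
& $g$ [GeV$^{-1}$]\rule{0pt}{3ex}\\
\hline
2  & 2.41 & 2.14 & 2.2 & 2.1 & 1.4 & 96   & $9.1\times10^{-12}$\rule{0pt}{2.6ex}\\
4  & 7.06 & 5.23 & 3.2 & 2.7 & 1.7 & 192  & $6.3\times10^{-12}$\\
8  & 18.9 & 11.7 & 4.3 & 3.4 & 2.0 & 384  & $4.6\times10^{-12}$\\
50 & 202  & 82.0 & 9.0 & 5.7 & 3.2 & 2400 & $2.2\times10^{-12}$\\
\hline
\end{tabular}
\caption{Improvement in the coupling over a conventional experiment, for a chain
tuned to $\theta=q\ell$, for the scan of Eq.~(\ref{scan}), and for $2N$
conventional copies. The last two columns refer to a tuned chain of HERA-type
dipoles, scaled from the ALPS~II design value
$g_0=2\times10^{-11}$~GeV$^{-1}$.}
\label{Tab:gain}
\end{table}

ALPS~II provides a concrete cell. It has $12+12$ HERA dipoles, $L_0=122$~m and
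$z_R\simeq106$~m~\cite{ALPSdesign}. The spot radius on an end mirror obeys
$w^2=(\lambda/\pi)(z_R+L_0^2/z_R)$, and is unchanged if we take instead
$z_R=L_0^2/(106~{\rm m})\simeq140$~m. This gives a stable, non-confocal resonator
of length $244$~m, with $w\simeq9.1$~mm, and a pitch $\ell\simeq280$~m. For the
smallest ALPS~II aperture, $2a=46$~mm, we have
$\eta=e^{-a^2/w^2}<2\times10^{-3}$. The tails thus change $S_8$ by at most
$2\eta N^2<0.3$.

The chain with $N=8$ is $4.5$~km long and uses 384 of the roughly 400 dipoles
built for HERA~\cite{HERA}. It reaches
\begin{equation}
g\simeq4.6\times10^{-12}~{\rm GeV}^{-1}
\end{equation}
with the fixed setting $\theta=0$ for $m_\phi\lesssim5~\mu$eV, and
$g\simeq5.9\times10^{-12}$~GeV$^{-1}$ in the scan. At larger masses the tuned and
scanned values are multiplied by $|F(0)/F(q)|$. This equals the corresponding
factor of ALPS~II at a mass larger by $\sqrt2$, so the scan extends to about
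$0.07$~meV. The second target of Ref.~\cite{Ringwald} is thereby met without a
stronger field, a wider bore, better mirrors or a higher circulating power. With
JURA as the cell, Eq.~(\ref{gain}) gives about $2\times10^{-13}$~GeV$^{-1}$ for
$N=8$.

These numbers are projections, and they inherit the design performance of
ALPS~II, which has not yet been achieved. They also assume that its alignment,
resonance control and stray light suppression can be maintained at fifteen walls,
and that the drive and readout phases can be locked along the string. The new
requirement on the mirrors is to hold the phase step $\theta$, which is fixed by
the spacing of the two mirrors at each wall. Suppose these steps have independent
Gaussian errors of rms size $\delta$. On average, the term $d$ in Eq.~(\ref{S}) is
then multiplied by $e^{-d\delta^2/2}$, and
\begin{equation}
|\langle S_N\rangle-S_N|\leq\frac{\delta^2}{2}
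\sum_{d\ {\rm odd}}^{2N-1}\frac{(2N-d)\,d}{\sqrt{1+d^2}}
\leq\frac{N^2\delta^2}{2}.
\end{equation}
Since $\langle|S_N|^2\rangle\geq|\langle S_N\rangle|^2$, an error $\delta=0.2$, or
$34$~nm, costs less than $4\%$ in $g$ for the tuned chain with $N=8$.

Finally, the chain is useful only where the bore is the limitation. One always has
$|M|\leq L^2$, and a conventional experiment attains this value if its bore is
wide enough. A chain of HERA dipoles does not rival the meter-sized apertures of
HyperLSW at low masses, and we claim no improvement for hidden photons, which
need no magnets.

At meV masses, however, a wide bore is no longer an option for phase matching in
vacuum, which requires a field component varying as $e^{iqz}$~\cite{vanBibber}.
The field is harmonic inside the bore, so the azimuthal average of this component
is proportional to the modified Bessel function $I_0(qr)$. On the axis it is
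suppressed by $1/I_0(qa)$ relative to the surface of the bore. As $L_0\propto a^2$,
the product of field and length in a conventional experiment scales as
$a^2/I_0(qa)$, which peaks at $qa\simeq2.6$. For $m_\phi=10$~meV and
$\lambda=1064$~nm, this means $a\simeq12$~mm and $L_0\simeq32$~m. Neither longer
nor wider magnets improve such an experiment. If we neglect the variation of the
field across the beam, whose average exceeds the axial value by at most
$e^{q^2w^2/8}\simeq1.14$, Eq.~(\ref{gain}) applies, and we estimate that a
$6.4$~km chain with $N=50$ probes couplings nine times smaller.

\end{document}
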